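\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\qprob}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Lb}{\mathbb L}
\newcommand{\lz}{\Lb^0}
\newcommand{\lzp}{\Lb^0_+}
\newcommand{\bA}{\mathbf A}
\newcommand{\la}{\Lb^1(\bA)}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\oX}{\overline{\X}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\So}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Nb}{\mathcal N}
\newcommand{\On}{\mathcal O^{\X}_n}
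\newcommand{\indic}{\mathbb I}
\newcommand{\ud}{\mathrm d}
\newcommand{\conv}{\operatorname{\mathsf{conv}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\such}{\ | \ }

\begin{document}

\title{Local convexity of closed convex sets in $\lz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lz$ be the space of random variables on $(\Omega,\F,\prob)$ with the topology of convergence in probability. We prove that this topology is locally convex on a closed convex set $\X\subseteq\lzp$ if and only if it agrees on $\X$ with the topology of $\Lb^1$-convergence on each of a sequence of events increasing to $\Omega$. Neither solidity nor boundedness is assumed. For bounded $\X$, local convexity is then equivalent to uniform integrability under some probability equivalent to $\prob$, which answers a question of Kardaras. The result follows from an exact minimax identity. We also show by an example that separability cannot replace closedness. Together, these results settle all cases of a question of Gao, Leung and Xanthos.
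\end{abstract}

\maketitle

\section*{Introduction}

The space $\lz$ of random variables on a probability space $(\Omega,\F,\prob)$, topologized by convergence in probability, is unaffected by equivalent changes of measure, but it is in general not locally convex. It is therefore natural to ask on which convex sets $\X$ the relative topology is locally convex. There is one obvious mechanism: if $\X$ is uniformly integrable under some probability $\qprob\sim\prob$, then the $\lz$-topology on $\X$ is that of $\Lb^1(\qprob)$. The problem is to decide whether, for subsets of the non-negative orthant $\lzp$, there is any other.

Kardaras and \v{Z}itkovi\'c \cite{KZ} treated the closed convex hull of a convergent sequence. Kardaras \cite[Theorem 3.2]{K} then proved that, for a convex, bounded and \emph{solid} set $\X\subseteq\lzp$, three properties are equivalent: local convexity, coincidence of the $\lz$- and $\Lb^1(\qprob)$-topologies on $\X$ for some $\qprob\sim\prob$, and uniform $\qprob$-integrability of $\X$ for some $\qprob\sim\prob$. (A shorter proof is in \cite{GLXa}.) He asked whether the first two properties remain equivalent without solidity, and whether all three do if $\X$ is closed instead of solid.

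The closest work on these questions is that of Gao, Leung and Xanthos \cite{GLX}. For convex and $\Lb^1$-bounded sets, they showed that the second property implies the third when $\X$ is closed. They characterized the second property by a stronger form of local convexity, which is required to hold uniformly over all points of $\X$. They also showed that the first property implies the second for convex hulls of sequences in $\lzp$, but not for a certain subset of $\lzp$ that is neither closed nor separable. They left open whether this implication holds for sets that are closed, or separable, or even compact \cite[Question (Q1')]{GLX}. The difficulty is that local convexity provides a suitable probability for each point of $\X$ separately, and only countably many probabilities can be combined directly.

The first main result of this paper overcomes that difficulty. It is a minimax identity which says that, on a closed convex set, a change of density can be chosen for all points at once at no greater cost than for the worst single point. One consequence is that, for a closed, convex and bounded subset of $\lzp$, the largest defect of local convexity is \emph{equal} to a natural numerical version of the obstruction to uniform integrability found in \cite{K}.

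The second main result describes all closed convex sets $\X\subseteq\lzp$ on which the $\lz$-topology is locally convex. They are the sets for which there exist events $A_j\uparrow\Omega$ such that the topology of $\X$ is generated by the seminorms $X\mapsto\E[\indic_{A_j}|X|]$. Equivalently, each bounded subset of $\X$ is uniformly integrable under some $\qprob\sim\prob$. This contains \cite[Theorem 3.2]{K}, and it gives a positive answer to the closed and compact cases of the question above. The description of the topology remains valid for $\Lb^1$-closed convex sets, and for convex sets that are countable unions of closed convex sets. In the separable case the answer is negative: there is a counterexample that is the convex hull of a compact set, and another that is a $G_\delta$ set stable under countable convex combinations.

\smallskip

Section \ref{sec: setup} fixes notation and records the classical tools that we use. Section \ref{sec: minimax} presents the minimax identity, Theorem \ref{thm: minimax}, and relates it to uniform integrability. Section \ref{sec: lc} gives the characterization of local convexity, Theorem \ref{thm: main}, followed by a discussion of its hypotheses that includes the counterexample. The harder half of Theorem \ref{thm: minimax} is proved in Appendix \ref{sec: proof}.

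\section{Probabilistic Set-Up and Preliminaries} \label{sec: setup}

The probability space $(\Omega,\F,\prob)$ is arbitrary, and $\E$ denotes expectation under $\prob$. We use the metric $d(X,Y)=\E[1\wedge|X-Y|]$ on $\lz$, and topological terms refer to it unless another topology is named. A set $\B\subseteq\lz$ is \textsl{bounded} if $\lim_{n}\sup_{X\in\B}\prob[|X|>n]=0$, or equivalently if $\lim_{t\downarrow0}\sup_{X\in\B}d(tX,0)=0$. Convergent sequences are bounded. Uniform $\qprob$-integrability of $\B$ will be used in the form $\lim_n\sup_{X\in\B}\E_\qprob[(|X|-n)_+]=0$; see \cite[Proposition 2.1]{K}. If $Y_n\in\conv\set{X_k\such k\geq n}$ for all $n$, we call $(Y_n)$ a \textsl{sequence of forward convex combinations} of $(X_n)$. Truncation at $\pm n$ gives the inequality
\begin{equation} \label{eq: trunc}
|y-x|\leq(|y|-n)_+ +(|x|-n)_+ +(2n)\wedge|y-x|, \qquad x,y\in\R,\ n>0.
\end{equation}

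An \textsl{exhaustion} is a non-decreasing sequence $\bA=(A_j)_{j\in\N}$ of events with $\lim_j\prob[A_j]=1$. We write $\la$ for the Fr\'echet space of all $X\in\lz$ for which the seminorms $\E[\indic_{A_j}|X|]$, $j\in\N$, are finite. Convergence in $\la$ implies convergence in $\lz$, and the trivial exhaustion $A_j=\Omega$ gives $\Lb^1(\prob)$. We need three elementary facts.
\begin{enumerate}
\item[(E1)] Countably many exhaustions $\bA^i$, $i\in\N$, have a \textsl{common refinement}: an exhaustion $\bA$ such that, for all $i$ and $j$, the event $A_j$ is contained in some member of $\bA^i$. Take $A_j=\bigcap_i A^i_{n(i,j)}$, where $n(i,j)$ increases in $j$ and $\prob[A^i_{n(i,j)}]\geq1-2^{-i-j}$.
\item[(E2)] If $\indic_{A_j}\B$ is uniformly $\prob$-integrable for every $j$, then $\B$ is relatively weakly compact in $\la$. Indeed, with $A_0=\emptyset$, the space $\la$ is the product of the spaces $\Lb^1(A_j\setminus A_{j-1})$, and the theorems of Dunford--Pettis and Tychonoff apply.
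\item[(E3)] Suppose that $\B$ is bounded in $\la$, that is, $M_j:=\sup_{X\in\B}\E[\indic_{A_j}|X|]<\infty$ for all $j$. Let $\qprob\sim\prob$ have density proportional to $\sum_j2^{-j}(1+M_j)^{-1}\indic_{A_j}$. Then $\B$ is bounded in $\Lb^1(\qprob)$. By dominated convergence for series, the $\la$- and $\Lb^1(\qprob)$-topologies agree on $\B$, and $\B$ is uniformly $\qprob$-integrable if every $\indic_{A_j}\B$ is uniformly $\prob$-integrable.
\end{enumerate}

We also use the following classical results.
\begin{itemize}
\item \emph{Ky Fan's minimax theorem} \cite{Fan}. Let $\C$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $\D$ be a non-empty convex set. If $f:\C\times\D\to\R$ is concave and upper semicontinuous in the first variable and convex in the second, then $\max_\C\inf_\D f=\inf_\D\max_\C f$.
\item \emph{Koml\'os' theorem} \cite{Kom}. A bounded sequence in $\Lb^1$ has a subsequence whose arithmetic means converge almost surely to an element of $\Lb^1$.
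\item \emph{The subsequence splitting lemma} \cite[Section 5.2]{AK}. A bounded sequence in $\Lb^1$ has a subsequence $(X_n)$ for which there are disjoint events $E_n$ such that $\set{X_n\indic_{\Omega\setminus E_n}\such n\in\N}$ is uniformly integrable.
\end{itemize}

From now on, $\X$ denotes a non-empty convex subset of $\lz$. It is \textsl{locally convex at} $X\in\X$ if $X$ has a base of convex neighbourhoods in the relative topology, and \textsl{locally convex} if this holds at each of its points. For $X\in\X$ and $r>0$, set $\Nb_r(X):=\set{Y\in\X\such d(X,Y)<r}$, and define
\[
\kappa(X):=\lim_{r\downarrow0}\ \sup\Big\{\E[1\wedge W]\ \Big|\ W\in\conv\set{|Y-X|\such Y\in\Nb_r(X)}\Big\}.
\]
The condition $\kappa(X)=0$ does not change if $\prob$ is replaced by an equivalent probability; in the terminology of \cite{GLX}, it says that $\X$ is locally convex-solid at $X$. For subsets of $\lzp$, the number $\kappa(X)$ measures exactly the failure of local convexity at $X$. The way positivity enters the next proof is taken from \cite[Lemma 2.4]{KZ}.

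\begin{prop} \label{prop: kappa}
Let $\X\subseteq\lzp$ be convex and let $X\in\X$. Then
\begin{equation} \label{eq: kappa_pos}
\kappa(X)=\lim_{r\downarrow0}\ \sup\set{d(X,Y)\such Y\in\conv\Nb_r(X)},
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(X)=0$.
\item[(b)] $\X$ is locally convex at $X$.
\item[(c)] If a sequence in $\X$ converges to $X$, so do all its sequences of forward convex combinations.
\end{enumerate}
\end{prop}

\begin{proof}
Take finitely many $Y_i\in\Nb_r(X)$ and convex weights $\alpha_i$. Put $Y=\sum_i\alpha_iY_i$, $W=\sum_i\alpha_i|Y_i-X|$ and $R=\sum_i\alpha_i(X-Y_i)_+$, so that $|Y-X|\leq W=Y-X+2R$. Since $Y_i\geq0$, we have $(X-Y_i)_+/(1+X)\leq1\wedge|X-Y_i|$, and hence $\E[R/(1+X)]\leq r$. For every $m\in\N$ it follows that
\[
d(X,Y)\leq\E[1\wedge W]\leq d(X,Y)+2(1+m)r+\prob[X>m].
\]
Taking suprema, and letting $r\downarrow0$ and then $m\to\infty$, gives \eqref{eq: kappa_pos}.

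Under (a), the sets $\conv\Nb_r(X)$ form a neighbourhood base at $X$ by \eqref{eq: kappa_pos}, so (b) holds. Clearly (b) implies (c). If $\kappa(X)>0$, choose finite sets $F_n\subseteq\Nb_{1/n}(X)$ and $Y_n\in\conv F_n$ with $d(X,Y_n)>\kappa(X)/2$. Listing the elements of $F_1,F_2,\ldots$ in turn produces a sequence that converges to $X$ and has $(Y_n)$ as a sequence of forward convex combinations. Thus (c) fails.
\end{proof}

\begin{rem} \label{rem: bad_seq}
Let $\X\subseteq\lz$ be any convex set, and suppose that $\kappa(X)>0$. The same listing argument gives a sequence $(X_n)$ in $\X$ converging to $X$ such that some sequence of forward convex combinations of $(|X_n-X|)$ does not converge to zero. There is then no $\qprob\sim\prob$ with $\lim_n\E_\qprob[|X_n-X|]=0$.
\end{rem}

\section{A Minimax Identity for the Failure of Local Convexity} \label{sec: minimax}

\subsection{The first main result}

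Let $\Z:=\set{Z\in\lz\such0\leq Z\leq1}$. For an exhaustion $\bA$, let $\Z_\bA$ consist of those $Z\in\Z$ that vanish outside some $A_j$. For $X\in\X$ and $Z\in\Z$, define
\[
\delta(X,Z):=\lim_{r\downarrow0}\ \sup_{Y\in\Nb_r(X)}\E\bra{Z|Y-X|}\in[0,\infty].
\]
Equivalently, $\delta(X,Z)$ is the largest possible value of $\lim_n\E[Z|X_n-X|]$ along sequences $(X_n)$ in $\X$ that converge to $X$. The map $\delta(X,\cdot)$ is non-decreasing and convex. For $\So\subseteq\X$, define
\[
\gamma(\So):=\inf_{Z\in\Z}\Big(\E[1-Z]+\sup_{X\in\So}\delta(X,Z)\Big)\in[0,1],
\]
with $\gamma(\emptyset)=0$. Thus $\gamma(\So)$ is small when a single density close to $1$ nearly turns convergence in probability to points of $\So$ into convergence in mean. The quantities $\kappa$, $\delta$ and $\gamma$ are always computed relative to $\X$. We first identify $\gamma$ on singletons.

\begin{prop} \label{prop: dual}
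For every non-empty $\W\subseteq\lzp$,
\begin{equation} \label{eq: dual}
\sup_{W\in\conv\W}\E[1\wedge W]=\inf_{Z\in\Z}\Big(\E[1-Z]+\sup_{W\in\W}\E[ZW]\Big).
\end{equation}
In particular, $\kappa(X)=\gamma(\set{X})$ for all $X\in\X$.
\end{prop}

\begin{proof}
Let $\D$ be the convex set of all elements of $\Lb^\infty_+$ that are dominated by an element of $\conv\W$. By monotone convergence, neither side of \eqref{eq: dual} changes when $\W$ is replaced by $\D$. The set $\Z$ is weak$^*$ compact in $\Lb^\infty$. The function $f(Z,W)=\E[1-Z+ZW]$ on $\Z\times\D$ is affine in each variable and weak$^*$ continuous in $Z$, and $\min_{Z\in\Z}f(Z,W)=\E[1\wedge W]$. Ky Fan's theorem applied to $-f$ gives \eqref{eq: dual}. For the last claim, use $\W=\set{|Y-X|\such Y\in\Nb_r(X)}$ and take the infimum over $r>0$.
\end{proof}

\begin{thm} \label{thm: minimax}
Let $\X\subseteq\lz$ be convex. Let $\So\subseteq\X$ be non-empty, and suppose that $\So$ is a closed convex subset of $\la$ for some exhaustion $\bA$. Then
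\[
\gamma(\So)=\sup_{X\in\So}\kappa(X).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop: dual}, $\kappa(X)=\gamma(\set{X})\leq\gamma(\So)$ for all $X\in\So$. The reverse inequality exchanges an infimum and a supremum, although $\So$ is not assumed to be bounded, separable or weakly compact. It is proved in Appendix \ref{sec: proof}.
\end{proof}

The next two lemmas, which do not depend on Theorem \ref{thm: minimax}, explain what finiteness of $\delta$ and vanishing of $\gamma$ mean.

\begin{lem} \label{lem: finite}
Suppose that $\delta(X_0,Z)<\infty$ for some $X_0\in\X$ and $Z\in\Z$. Then $\sup_{Y\in\B}\E[Z|Y-X_0|]<\infty$ for every bounded $\B\subseteq\X$, and $\delta(X,Z)<\infty$ for every $X\in\X$.
\end{lem}

\begin{proof}
Choose $r>0$ and $M<\infty$ with $\E[Z|Y-X_0|]\leq M$ for all $Y\in\Nb_r(X_0)$. Since $\B$ is bounded and $\X$ is convex, $X_0+t(\B-X_0)\subseteq\Nb_r(X_0)$ for some $t\in(0,1]$. Hence $\E[Z|Y-X_0|]\leq M/t$ for all $Y\in\B$. The second claim follows from the first by taking for $\B$ a convergent sequence together with its limit $X$.
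\end{proof}

\begin{lem} \label{lem: zero}
Let $\So\subseteq\X$ be non-empty with $\gamma(\So)=0$. Then there is an exhaustion $\bA$ such that $\X\subseteq\la$ and $\delta(X,\indic_{A_j})=0$ for all $X\in\So$ and $j\in\N$.
\end{lem}

\begin{proof}
Fix $X_0\in\So$, and choose $Z_n\in\Z$ with $\E[1-Z_n]+\sup_{X\in\So}\delta(X,Z_n)\leq2^{-n}$. Since $\prob[Z_n<1/2]\leq2^{1-n}$, the events
\[
A_j:=\set{|X_0|\leq j}\cap\bigcap_{n\geq j}\set{Z_n\geq1/2}
\]
form an exhaustion. For $X\in\So$ and all $n\geq j$ we have $\delta(X,\indic_{A_j})\leq2\delta(X,Z_n)\leq2^{1-n}$, so $\delta(X,\indic_{A_j})=0$. Finally, $X_0\in\la$, and Lemma \ref{lem: finite} gives $Y-X_0\in\la$ for all $Y\in\X$.
\end{proof}

\subsection{Connections of Theorem \ref{thm: minimax} with uniform integrability}

For non-empty $\B\subseteq\lz$ and $Z\in\Z$, consider the modulus of uniform integrability
\[
\eta(\B,Z):=\lim_{n\to\infty}\ \sup_{X\in\B}\E\bra{Z(|X|-n)_+}.
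\]
The following lemma is a quantitative form of the argument, based on Koml\'os' theorem, by which \cite[Theorem 1.3]{GLX} is proved.

\begin{lem} \label{lem: tails}
Let $\X\subseteq\lz$ be convex and closed, let $\B\subseteq\X$ be non-empty and bounded in $\la$, and let $Z\in\Z_\bA$. Then $\eta(\B,Z)\leq\sup_{X\in\X}\delta(X,Z)$, with equality if $\B=\X$.
\end{lem}

\begin{proof}
Write $\eta=\eta(\B,Z)$. Choose $X_n\in\B$ with $\liminf_n\E[Z(|X_n|-n)_+]\geq\eta$; this inequality is preserved when we pass to a subsequence and relabel. The sequence $(ZX_n)$ is bounded in $\Lb^1(\prob)$, and by (E3) the sequence $(X_n)$ is bounded in $\Lb^1(\qprob)$ for some $\qprob\sim\prob$. By the splitting lemma followed by Koml\'os' theorem, we may assume that:
\begin{itemize}
\item there are disjoint events $E_n$ such that $(ZX_n\indic_{\Omega\setminus E_n})$ is uniformly $\prob$-integrable;
\item the means $Y_m:=m^{-1}\sum_{n\leq m}X_n$ converge almost surely to some $X$, which belongs to $\X$ because $\X$ is convex and closed.
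\end{itemize}
Since $\prob[|X_n|>n]\to0$, the first property gives $\E[Z\indic_{\Omega\setminus E_n}(|X_n|-n)_+]\to0$. Hence $\liminf_n\E[Z|X_n|\indic_{E_n}]\geq\eta$.

Put $V_m:=m^{-1}\sum_{n\leq m}X_n\indic_{E_n}$. As the events $E_n$ are disjoint, $V_m\to0$ almost surely and $\liminf_m\E[Z|V_m|]\geq\eta$. The sequence $(Z(Y_m-V_m))$ is uniformly $\prob$-integrable and converges almost surely to $ZX$, so it converges in $\Lb^1(\prob)$. Therefore,
\[
\delta(X,Z)\geq\liminf_m\E[Z|Y_m-X|]=\liminf_m\E[Z|V_m|]\geq\eta.
\]

If $\B=\X$, then \eqref{eq: trunc} gives, for all $X\in\X$ and $n\in\N$,
\[
\delta(X,Z)\leq\sup_{Y\in\X}\E[Z(|Y|-n)_+]+\E[Z(|X|-n)_+].
\]
The right-hand side tends to $\eta$ as $n\to\infty$.
\end{proof}

Let $\On$ be the set of elements of $\lzp$ that are dominated by an element of $\conv\set{(|X|-n)_+\such X\in\X}$. By \cite[Theorem 2.2]{K}, $\X$ is uniformly integrable under some $\qprob\sim\prob$ exactly when $\bigcap_n\On=\set{0}$. We can now show that the limiting radius of these sets is the largest defect of local convexity of $\X$. The next result applies to every closed, convex and bounded $\X\subseteq\lzp$. Indeed, such a set is bounded in $\Lb^1(\qprob)$ for some $\qprob\sim\prob$ by \cite{BS}, and one may take $A_j=\set{\ud\qprob/\ud\prob\geq1/j}$.

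\begin{cor} \label{cor: identity}
Let $\X\subseteq\lz$ be convex, closed, and bounded in $\la$ for some exhaustion $\bA$. Then
\[
\sup_{X\in\X}\kappa(X)=\lim_{n\to\infty}\ \sup_{W\in\On}\E[1\wedge W].
\]
\end{cor}

\begin{proof}
The set $\X$ is closed in $\la$, so the left-hand side equals $\gamma(\X)$ by Theorem \ref{thm: minimax}. By \eqref{eq: dual}, the right-hand side equals $\inf_{Z\in\Z}(\E[1-Z]+\eta(\X,Z))$. Both infima may be restricted to $\Z_\bA$, since replacing $Z$ by $Z\indic_{A_j}$ increases either expression by at most $1-\prob[A_j]$. On $\Z_\bA$ the two expressions agree, by Lemma \ref{lem: tails}.
\end{proof}

\section{Local Convexity of Closed Convex Sets} \label{sec: lc}

\subsection{The second main result}

Whenever we say that the $\lz$-topology agrees on $\X$ with the topology of another space, it is understood that $\X$ is contained in that space.

\begin{thm} \label{thm: main}
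For a closed convex set $\X\subseteq\lzp$, the following are equivalent:
\begin{enumerate}
\item If a sequence in $\X$ converges, all its sequences of forward convex combinations converge to the same limit.
\item $\X$ is locally convex.
\item For some exhaustion $\bA$, the $\lz$- and $\la$-topologies agree on $\X$.
\item For some exhaustion $\bA$, the set $\indic_{A_j}\B$ is uniformly $\prob$-integrable for every $j\in\N$ and every bounded $\B\subseteq\X$.
\item Every bounded $\B\subseteq\X$ is uniformly $\qprob$-integrable for some $\qprob\sim\prob$, which may depend on $\B$.
\end{enumerate}
If $\X$ is bounded, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{5}
\item For some $\qprob\sim\prob$, the $\lz$- and $\Lb^1(\qprob)$-topologies agree on $\X$.
\item $\X$ is uniformly $\qprob$-integrable for some $\qprob\sim\prob$.
\end{enumerate}
\end{thm}

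\begin{proof}
By Proposition \ref{prop: kappa}, each of (1) and (2) is equivalent to
\begin{equation} \label{eq: kappa_zero}
\kappa(X)=0\quad\text{for all }X\in\X.
\end{equation}
The rest of the proof does not use positivity.

\eqref{eq: kappa_zero} $\Rightarrow$ (3). Fix $X_0\in\X$. Proposition \ref{prop: dual} gives $\gamma(\set{X_0})=0$, so by Lemma \ref{lem: zero} there is an exhaustion $\bA'$ with $\X\subseteq\Lb^1(\bA')$. Being closed in $\lz$, the set $\X$ is closed in $\Lb^1(\bA')$. Theorem \ref{thm: minimax} now gives $\gamma(\X)=0$. A second application of Lemma \ref{lem: zero} yields an exhaustion $\bA$ with $\X\subseteq\la$ and $\delta(X,\indic_{A_j})=0$ for all $X\in\X$ and $j\in\N$. This is (3).

(3) $\Rightarrow$ (4). We have $\delta(X,\indic_{A_j})=0$ for all $X\in\X$ and $j\in\N$. By Lemma \ref{lem: finite}, every bounded $\B\subseteq\X$ is bounded in $\la$. Lemma \ref{lem: tails} then gives $\eta(\B,\indic_{A_j})=0$ for all $j$.

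(4) $\Rightarrow$ (5). This follows from (E3).

(5) $\Rightarrow$ \eqref{eq: kappa_zero}. A convergent sequence in $\X$ is bounded, so by (5) it converges in $\Lb^1(\qprob)$ for some $\qprob\sim\prob$. Apply Remark \ref{rem: bad_seq}.

If $\X$ is bounded, then (5) $\Rightarrow$ (7) $\Rightarrow$ (6) is immediate, and (6) implies \eqref{eq: kappa_zero} by Remark \ref{rem: bad_seq}.
\end{proof}

\subsection{Remarks on Theorem \ref{thm: main}}

We note some consequences and then examine each hypothesis.

\subsubsection{A topological criterion for uniform integrability}

Uniform $\qprob$-integrability passes to closed convex hulls, by convexity and Fatou's lemma. Hence an arbitrary subset of $\lzp$ is uniformly integrable under some $\qprob\sim\prob$ if and only if its closed convex hull is bounded and locally convex. Also, by (6), a compact convex subset of $\lzp$ is locally convex if and only if it is norm compact in $\Lb^1(\qprob)$ for some $\qprob\sim\prob$.

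\subsubsection{On solidity}

Let $\X\subseteq\lzp$ be convex and solid, meaning that $0\leq Y\leq X\in\X$ implies $Y\in\X$. Suppose only that $\X$ is locally convex at $0$. The closure $\oX$ is convex and solid \cite[Section 1]{K}. By Fatou's lemma, $\delta(0,Z)$ is the same for $\X$ and for $\oX$, and hence so is $\kappa(0)$. For $X,Y\in\oX$ we have $|Y-X|/2\in\oX$. Relative to $\oX$, this gives $\delta(X,Z)\leq2\delta(0,Z)$, and so $\kappa(X)\leq2\kappa(0)=0$. Thus $\oX$ satisfies (1)--(5), and also (6) and (7) if $\X$ is bounded. This recovers \cite[Theorem 3.2]{K}.

\subsubsection{On positivity}

The proof shows that Theorem \ref{thm: main} holds for every closed convex $\X\subseteq\lz$ if (1) and (2) are replaced by \eqref{eq: kappa_zero}. For closed sets, this removes both the uniformity over points and the $\Lb^1$-boundedness from the criterion in \cite[Theorem 1.4]{GLX}. Some such replacement is necessary: \cite[Example A]{GLX} is a compact, convex and locally convex set of signed random variables for which (6) fails.

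\subsubsection{On boundedness}

For unbounded sets, one cannot always replace the exhaustion in (3) by a single probability. An example is $\X=\lzp$ on a purely atomic space with infinitely many atoms; see \cite[Proposition 3.3]{K}. The exact condition is local boundedness.

\begin{prop} \label{prop: single}
Let $\X\subseteq\lz$ be convex and satisfy statement (3) of Theorem \ref{thm: main}. Then statement (6) holds if and only if some point of $\X$ has a bounded neighbourhood in $\X$.
\end{prop}

\begin{proof}
Balls in $\Lb^1(\qprob)$ are bounded in $\lz$, so the condition is necessary. Conversely, suppose that $\B=\Nb_r(X_0)$ is bounded. By Lemma \ref{lem: finite}, $\B$ is bounded in $\la$. By (E3) and (3), there is $\qprob\sim\prob$ such that the $\lz$- and $\Lb^1(\qprob)$-topologies agree on $\B$. Let $X_n\to X$ in $\X$. For some $t\in(0,1]$, the sequence $(X_0+t(X_n-X_0))$ and its limit lie in $\B$. Hence $X_n$ and $X$ belong to $\Lb^1(\qprob)$, and $X_n\to X$ in $\Lb^1(\qprob)$.
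\end{proof}

\subsubsection{On closedness}

On a non-atomic space, the set $\set{X\in\lzp\such\E[X]=1}$ satisfies (6) but not (7), as noted in \cite{K}. Closedness in $\lz$ therefore matters for the statements about uniform integrability. For the statements about topologies, much less is needed.

\begin{thm} \label{thm: union}
Let $\X\subseteq\lz$ be convex. Suppose that $\X=\bigcup_{i\in\N}\So^i$, where each $\So^i$ is convex and is either closed in $\lz$ or a closed subset of $\Lb^1(\qprob^i)$ for some $\qprob^i\sim\prob$. Then \eqref{eq: kappa_zero} is equivalent to statement (3) of Theorem \ref{thm: main}, and also to statement (6) if $\X$ is bounded. If $\X\subseteq\lzp$, these conditions are equivalent to local convexity of $\X$.
\end{thm}

\begin{proof}
Assume \eqref{eq: kappa_zero}. We may suppose that every $\So^i$ is non-empty. We claim that for each $i$ there is an exhaustion $\bA^i$ with $\X\subseteq\Lb^1(\bA^i)$ and $\delta(X,\indic_{A^i_j})=0$ for all $X\in\So^i$ and $j\in\N$.

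If $\So^i$ is closed in $\lz$, argue as for \eqref{eq: kappa_zero} $\Rightarrow$ (3) above, applying Theorem \ref{thm: minimax} to $\So^i$. If $\So^i$ is closed in $\Lb^1(\qprob^i)$, apply Theorem \ref{thm: minimax} with the trivial exhaustion and then Lemma \ref{lem: zero}, both with $\qprob^i$ in place of $\prob$. Then intersect the $j$-th event obtained with $\set{\ud\prob/\ud\qprob^i\leq j}$. This proves the claim.

A common refinement of the $\bA^i$, provided by (E1), gives (3). If $\X$ is bounded, (6) follows from Proposition \ref{prop: single}. Conversely, (3) implies \eqref{eq: kappa_zero} by Proposition \ref{prop: dual}, and (6) implies it by Remark \ref{rem: bad_seq}. The last assertion is Proposition \ref{prop: kappa}.
\end{proof}

The convex hull of a sequence is a countable union of finite-dimensional compact convex sets, so Theorem \ref{thm: union} contains \cite[Theorem 1.7]{GLX}.

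\subsubsection{On separability}

We now settle the remaining case of \cite[Question (Q1')]{GLX}. The construction should be compared with the non-separable \cite[Example B]{GLX}. We use bumps that concentrate at points $t$ of an interval, each paired with a marker that depends continuously on $t$.

\begin{thm} \label{thm: example}
Let $\Omega=[-1,2]$, and let $\prob$ be normalized Lebesgue measure. There are convex sets $\X_0\subseteq\X_1\subseteq\lzp$, bounded in $\Lb^1(\prob)$, with the following properties:
\begin{enumerate}
\item[(a)] $\X_0$ is the convex hull of a compact subset of $\lz$.
\item[(b)] $\X_1$ is a $G_\delta$ subset of $\lz$ and is stable under countable convex combinations.
\item[(c)] Every convex $\X$ with $\X_0\subseteq\X\subseteq\X_1$ is separable and locally convex, but there is no $\qprob\sim\prob$ for which the $\lz$- and $\Lb^1(\qprob)$-topologies agree on $\X$.
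\end{enumerate}
\end{thm}

\begin{proof}
Write $\lambda$ for Lebesgue measure. For $t\in[0,1]$ and $r\in(0,1]$, let
\[
X_{t,0}:=\indic_{[t-1,0)},\qquad X_{t,r}:=\indic_{[t-1,0)}+r^{-1}\indic_{[t,t+r]}.
\]
The map $(t,r)\mapsto X_{t,r}$ is continuous from $[0,1]^2$ to $\lz$, so its range $\T$ is compact. Set $\X_0:=\conv\T$, which gives (a). Let $\C$ be the closure of $\X_0$. By Fatou's lemma, $\int X\,\ud\lambda\leq2$ for all $X\in\C$.

If $X=\sum_i\alpha_iX_{t_i,r_i}\in\X_0$, and $\mu_X$ is the probability on $[0,1]$ that places the masses $\alpha_i$ at the points $t_i$, then
\begin{equation} \label{eq: marker}
X(s-1)=\mu_X\big[[0,s]\big]\quad\text{for almost every }s\in[0,1).
\end{equation}
The probabilities on $[0,1]$ form a compact metrizable space under weak convergence. The map sending such a probability to its distribution function in $\lz([0,1))$ is continuous and injective, so it is a homeomorphism onto a closed set. Consequently, every $X\in\C$ determines a unique probability $\mu_X$ satisfying \eqref{eq: marker}, and $X\mapsto\mu_X$ is continuous on $\C$. Define
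\[
\X_1:=\set{X\in\C\such\mu_X\perp\lambda}\supseteq\X_0.
\]

A probability $\mu$ is singular if and only if, for each $k\in\N$, there is an open set $U$ with $\lambda[U]<1/k$ and $\mu[U]>1-1/k$. For fixed $k$ this is an open condition on $\mu$, so $\X_1$ is a $G_\delta$ set. A countable convex combination $X=\sum_i\alpha_iX_i$ of elements of $\X_1$ converges in $\Lb^1(\prob)$ and belongs to $\C$. By \eqref{eq: marker}, $\mu_X=\sum_i\alpha_i\mu_{X_i}$, which is singular. This proves (b).

For a non-empty compact $K\subseteq[0,1]$ and $\rho>0$, let $K_\rho$ be the open $\rho$-neighbourhood of $K$ in $\R$. We claim that, for $\rho\in(0,1)$,
\begin{equation} \label{eq: bump}
\int_{\Omega\setminus K_{2\rho}}(X-1/\rho)_+\,\ud\lambda\leq1-\mu_X[K_\rho]\qquad\text{for all }X\in\C.
\end{equation}
First let $X=X_{t,r}$. The left-hand side is at most $1$, which suffices when $t\notin K_\rho$. When $t\in K_\rho$, the left-hand side vanishes: either $X\leq1/\rho$, or $0<r<\rho$ and $[t,t+r]\subseteq K_{2\rho}$. The inequality extends to $\X_0$, because its left-hand side is convex in $X$ and its right-hand side is affine. It extends to $\C$, because the left-hand side is lower semicontinuous and the right-hand side is upper semicontinuous.

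Let $\X$ be as in (c). It is separable because $\lz$ is. Fix $X\in\X$ and $\epsilon\in(0,1)$. Choose a compact $\lambda$-null set $K$ with $\mu_X[K]>1-\epsilon$, and then $\rho\in(0,1)$ with $\lambda[K_{2\rho}]<\epsilon$. Put $Z=\indic_{\Omega\setminus K_{2\rho}}$. Every $Y\in\X$ close enough to $X$ satisfies $\mu_Y[K_\rho]>1-\epsilon$. For such $Y$, \eqref{eq: trunc} and \eqref{eq: bump} give
\[
\E[Z|Y-X|]\leq2\epsilon+\E\bra{(2/\rho)\wedge|Y-X|}.
\]
Hence $\delta(X,Z)\leq2\epsilon$, and $\kappa(X)\leq3\epsilon$ by Proposition \ref{prop: dual}. As $X$ and $\epsilon$ were arbitrary, $\X$ is locally convex by Proposition \ref{prop: kappa}.

Finally, let $\qprob\sim\prob$ and $q=\ud\qprob/\ud\lambda$. Choose a Lebesgue point $t\in(0,1)$ of $q$ with $q(t)>0$. As $r\downarrow0$, we have $X_{t,r}\to X_{t,0}$ in probability, whereas
\[
\E_\qprob\bra{|X_{t,r}-X_{t,0}|}=\frac1r\int_t^{t+r}q\,\ud\lambda\longrightarrow q(t)>0.
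\]
This completes the proof of (c).
\end{proof}

\appendix

\section{Completing the Proof of Theorem \ref{thm: minimax}} \label{sec: proof}

We reduce the problem to a weakly compact subset of $\So$, on which Ky Fan's theorem applies. The reduction follows the scheme of Choquet's capacitability theorem \cite{Cho}, with $\gamma$ in the role of the capacity. The approximation of $\So$ that we use is modelled on the one behind the weak $K$-analyticity of weakly compactly generated spaces; see \cite{Tal}. Throughout, $\X\subseteq\lz$ is convex and $\bA$ is a fixed exhaustion.

\subsection{Properties of $\delta$ and $\gamma$}

For $X\in\X$ and $Z\in\Z$, write
\[
h(X,Z):=\E[1-Z]+\delta(X,Z),
\]
which is convex in $Z$. Let $\Z_0$ be the set of all $Z\in\Z_\bA$ for which $\delta(\cdot,Z)$ is finite everywhere on $\X$. This set is convex and contains $0$. If $Z\in\Z$ and $h(X,Z)<\infty$ for some $X\in\X$, then $Z\indic_{A_j}\in\Z_0$ by Lemma \ref{lem: finite}, and $h(X,Z\indic_{A_j})\leq h(X,Z)+1-\prob[A_j]$. Together with Proposition \ref{prop: dual}, this shows that
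\begin{equation} \label{eq: kappa_Z0}
\kappa(X)=\inf_{Z\in\Z_0}h(X,Z),\qquad X\in\X.
\end{equation}

\begin{lem} \label{lem: concave}
For $Z\in\Z_0$, the function $\delta(\cdot,Z)$ is concave on $\X$. Its restriction to $\X\cap\la$ is upper semicontinuous for the weak topology of $\la$.
\end{lem}

\begin{proof}
Let $X=\alpha X^1+(1-\alpha)X^2$, with $X^1,X^2\in\X$ and $\alpha\in(0,1)$. For $i=1,2$, choose a sequence $(Y^i_n)$ in $\X$ converging to $X^i$ such that the numbers $\E[Z|Y^i_n-X^i|]$ are finite and tend to $\delta(X^i,Z)$. Put $U_n=\alpha(Y^1_n-X^1)$ and $V_n=(1-\alpha)(Y^2_n-X^2)$.

For fixed $n$, the random variable $Z|U_n|$ is integrable. By dominated convergence there is $m_n\geq n$ with $\E[Z(|U_n|\wedge|V_{m_n}|)]\leq1/n$. The elements
\[
X+U_n+V_{m_n}=\alpha Y^1_n+(1-\alpha)Y^2_{m_n}
\]
belong to $\X$ and converge to $X$. Since $|u+v|\geq|u|+|v|-2(|u|\wedge|v|)$ for real $u$ and $v$,
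\[
\delta(X,Z)\geq\limsup_n\E[Z|U_n+V_{m_n}|]\geq\alpha\delta(X^1,Z)+(1-\alpha)\delta(X^2,Z).
\]
This proves concavity.

Next, let $X_n$ and $X$ belong to $\X\cap\la$, with $X_n\to X$ in $\la$. Then $X_n\to X$ in probability, and $\E[Z|X_n-X|]\to0$ because $Z\in\Z_\bA$. Choose $Y_n\in\Nb_{1/n}(X_n)$ with $\E[Z|Y_n-X_n|]\geq\delta(X_n,Z)-1/n$. Then $Y_n\to X$ in probability, and
\[
\delta(X,Z)\geq\limsup_n\E[Z|Y_n-X|]\geq\limsup_n\delta(X_n,Z).
\]
Thus each set $\set{X\in\X\cap\la\such\delta(X,Z)\geq a}$ is convex and relatively closed in $\X\cap\la$ for the topology of $\la$. The closure of a convex subset of $\la$ equals its weak closure, so these sets are also relatively weakly closed.
\end{proof}

\begin{lem} \label{lem: capacity}
If $(\T_n)$ is a non-decreasing sequence of subsets of $\X$ with union $\T$, then $\gamma(\T)=\lim_n\gamma(\T_n)$.
\end{lem}

\begin{proof}
We may assume that all $\T_n$ are non-empty. By monotonicity, $g:=\lim_n\gamma(\T_n)$ exists and $g\leq\gamma(\T)$. Choose $Z_n\in\Z$ with
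\begin{equation} \label{eq: almost_opt}
h(X,Z_n)\leq g+1/n\quad\text{for all }X\in\T_n.
\end{equation}
The sets $\T_n$ increase and $h(X,\cdot)$ is convex, so \eqref{eq: almost_opt} is preserved when $(Z_n)$ is replaced by a sequence of its forward convex combinations, and in particular by a subsequence. The set $\Z$ is weakly compact in $\Lb^2(\prob)$. By Mazur's lemma, we may therefore assume that $(Z_n)$ converges almost surely to some $Z\in\Z$.

Let $Z'_m:=\inf_{n\geq m}Z_n$, so that $Z'_m\uparrow Z$. Fix $m\in\N$ and $X\in\T$. For all large $n$ we have $n\geq m$ and $X\in\T_n$, and therefore
\[
\delta(X,Z'_m)\leq\delta(X,Z_n)\leq g+1/n-\E[1-Z_n].
\]
Letting $n\to\infty$ gives $\delta(X,Z'_m)\leq g-\E[1-Z]$. This bound does not depend on $X\in\T$, so $\gamma(\T)\leq g+\E[Z-Z'_m]$. Now let $m\to\infty$.
\end{proof}

\begin{lem} \label{lem: compact}
Let $a\geq0$, and let $(\So_k)_{k\in\N}$ be subsets of $\X\cap\la$ with $\gamma(\So_k)>a$ for all $k$. Let $\C\subseteq\X\cap\la$ be convex and weakly compact. Suppose that every sequence $(X_k)$ with $X_k\in\So_k$ for all $k$ has a weak cluster point in $\C$. Then $\kappa(X)\geq a$ for some $X\in\C$.
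\end{lem}

\begin{proof}
Fix $Z\in\Z_0$. Since $\gamma(\So_k)>a$, there is $X_k\in\So_k$ with $h(X_k,Z)>a$. By Lemma \ref{lem: concave}, a weak cluster point $X\in\C$ of $(X_k)$ satisfies $h(X,Z)\geq a$. Thus $\C$ is non-empty, and $\max_{X\in\C}h(X,Z)\geq a$ for every $Z\in\Z_0$.

On $\C\times\Z_0$, the function $h$ is real-valued, concave and weakly upper semicontinuous in $X$, and convex in $Z$. By \eqref{eq: kappa_Z0} and Ky Fan's theorem,
\[
\max_{X\in\C}\kappa(X)=\max_{X\in\C}\inf_{Z\in\Z_0}h(X,Z)=\inf_{Z\in\Z_0}\max_{X\in\C}h(X,Z)\geq a. \qedhere
\]
\end{proof}

\subsection{Proof of the inequality $\gamma(\So)\leq\sup_{X\in\So}\kappa(X)$}

There is nothing to prove if $\gamma(\So)=0$. Otherwise, fix $a$ with $0\leq a<\gamma(\So)$, and put $\So_0:=\So$. We choose $c_1,c_2,\ldots\in\N$ inductively so that the sets
\[
\So_k:=\set{X\in\So_{k-1}\such\E\bra{\indic_{A_k}(|X|-c_k)_+}\leq1/k}
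\]
satisfy $\gamma(\So_k)>a$. This is possible by Lemma \ref{lem: capacity}: since $\So_{k-1}\subseteq\la$, the set on the right increases to $\So_{k-1}$ as $c_k\to\infty$.

Each $\So_k$ is convex and closed in $\la$, hence weakly closed. Moreover,
\begin{equation} \label{eq: UI}
\E\bra{\indic_{A_j}(|X|-c_i)_+}\leq1/i\qquad\text{whenever }j\leq i\leq k\text{ and }X\in\So_k.
\end{equation}
By \eqref{eq: UI} and (E2), the convex set $\C:=\bigcap_k\So_k\subseteq\So$ is weakly compact.

Now let $X_k\in\So_k$ for all $k$. Each of the finitely many terms $X_k$ with $k<i$ belongs to $\la$, so \eqref{eq: UI} gives
\[
\lim_{n\to\infty}\ \sup_{k\in\N}\E\bra{\indic_{A_j}(|X_k|-n)_+}\leq1/i\qquad\text{for all }j\leq i.
\]
Hence $(\indic_{A_j}X_k)_{k\in\N}$ is uniformly $\prob$-integrable for every $j$. By (E2), $(X_k)$ has a weak cluster point. This point lies in $\C$, because the sets $\So_k$ are weakly closed and non-increasing.

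Lemma \ref{lem: compact} therefore provides $X\in\So$ with $\kappa(X)\geq a$. Letting $a\uparrow\gamma(\So)$ completes the proof of Theorem \ref{thm: minimax}. \qed

\begin{rem}
By Theorem \ref{thm: example}, stability under countable mixtures cannot replace closedness. For analytic sets, stability under compactly supported mixtures can. Suppose that $\X=\pi(\N^\N)$ for a continuous map $\pi:\N^\N\to\Lb^1(\prob)$, and that $\X$ contains the norm-closed convex hull of each of its norm-compact subsets. Then $\gamma(\X)=\sup_{X\in\X}\kappa(X)$.

Indeed, let $0\leq a<\gamma(\X)$. Lemma \ref{lem: capacity} gives $c_1,c_2,\ldots\in\N$ such that the sets $\So_k:=\pi(\set{s\such s_j\leq c_j\text{ for all }j\leq k})$ satisfy $\gamma(\So_k)>a$. Every sequence with $X_k\in\So_k$ has a norm cluster point in the norm-compact set $\pi(\prod_j\set{1,\ldots,c_j})$. Apply Lemma \ref{lem: compact}, with the trivial exhaustion, to the norm-closed convex hull of this set.
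\end{rem}

\end{document}
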